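\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\En}{\mathcal E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ppar}[1]{\par\addvspace{\medskipamount}\noindent{\bfseries #1.}\enspace\ignorespaces}

\begin{document}

\title{A Short Proof of Path-Minimality of $p$-Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-energy of a graph $G$ with adjacency eigenvalues
$\lambda_1,\ldots,\lambda_n$ is $\En_p(G)=\sum_i|\lambda_i|^p$. Answering a
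question of Nikiforov, Liu and Tang showed that for each real $p>2$ the path
is the unique connected graph of order $n$ with least $p$-energy. Their
argument separates the ranges $2<p<4$ and $p\ge4$ and uses computer
certificates. We give a short proof that treats all $p>2$ at once, includes
the equality case, and can be checked by hand.

Both of its steps use the spectral measure at a vertex. A stochastic
comparison of these measures shows that merging two pendant paths lowers the
$p$-energy. A count of closed walks, extended to real exponents by H\"older's
inequality, shows that a minimizer has no cycle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main result}

Graphs in this paper are finite and simple. For a graph $G$ of order $n$,
let $A(G)$ denote the adjacency matrix and
$\lambda_1(G),\ldots,\lambda_n(G)$ its eigenvalues. The \emph{$p$-energy} of
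$G$, for $p>0$, is
\[
        \En_p(G):=\sum_{i=1}^n|\lambda_i(G)|^p .
\]
When $p\ge1$, this is the $p$th power of the Schatten $p$-norm of $A(G)$. We
write $P_n$ for the path of order $n$. In his survey of graph norms,
Nikiforov posed the following question, together with its special case for
trees.

\begin{question}[{\cite[Question~4.51(a)]{Nikiforov}}]\label{q}
For $p>2$, does $P_n$ have the least $p$-energy among connected graphs of
order $n$?
\end{question}

For even integers $p$, the $p$-energy counts closed walks, and the answer is
affirmative by a theorem of Csikv\'ari~\cite{Csikvari}. The analogue for the
spectral radius goes back to Lov\'asz and Pelik\'an~\cite{LP}. For $0<p<2$
the picture is different: the path has the largest $p$-energy among trees,
by Arizmendi and Guerrero~\cite{AG}, and the star has the least among
connected graphs, by Tang, Liu and Wang~\cite{TLW}.

Question~\ref{q} was settled by Liu and Tang.

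\begin{theorem}[{\cite[Theorem~1.3]{LT}}]\label{thm:main}
Let $p\ge2$ be real. Every connected graph $G$ of order $n$ satisfies
\[
        \En_p(G)\ge\En_p(P_n).
\]
If $p>2$, the inequality is strict unless $G\cong P_n$.
\end{theorem}

To our knowledge, theirs is the only earlier proof. For $2<p<4$ it uses a
Mellin transform and matching polynomials. For $p\ge4$ it compares the sums
$\sum_i(\lambda_i^2-t)_+^2$ for all $t\ge0$. That comparison draws on the
Heilmann--Lieb and Bronshtein theorems, complete Bernstein functions, and a
reduction to cycles with sparse pendant leaves, and parts of it are
certified by computer.

We give a self-contained proof of Theorem~\ref{thm:main} that needs none of
these tools. Besides elementary linear algebra, it uses the inequalities of
Jensen and H\"older and the eigenvectors of a path.

\subsection{Proof outline}

Fix $p>2$ and a connected graph $G$ of order $n$ with least $p$-energy. We
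show in three steps that $G$ is a path. Each step is a strict inequality,
so the equality case needs no separate argument.

\ppar{Reduction to bipartite graphs}
Discarding the edges inside the color classes of a spanning tree lowers the
$p$-energy. Hence $G$ is bipartite. This reduction is taken from
\cite[Lemma~2.1]{LT}; our proof of it gives strictness directly.

\ppar{Tree shifts}
Glue a fixed bipartite graph to a path at one vertex. The resulting increase
in $p$-energy depends only on the spectral measure of the path at that
vertex, and it grows when mass is moved to the right. The measure at an
interior vertex lies to the right of the measure at an end. Merging two
pendant paths therefore lowers the $p$-energy, which settles the case of
trees. This operation was studied by Li and Feng~\cite{LF} for the spectral
radius and by Csikv\'ari~\cite{Csikvari} for closed walks. Liu and Tang
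apply it to trees, with a different proof in each range of $p$; see
\cite[Section~3.2 and Theorem~4.11]{LT}.

\ppar{Deletion of a vertex on a cycle}
As in \cite{LT}, we compare the \emph{gain} from restoring a deleted vertex
with the \emph{cost} of inserting a vertex into a path. The new point is
that the gain is at least twice the $(v,v)$-entry of $|A(G)|^p$, where $v$
is the restored vertex. For a suitable $v$ on a cycle and even integers $p$,
counting walks shows that the gain is at least $3/2$ or $2$ times the cost,
according to the case. These margins are wide enough to survive
interpolation to real $p$.

\subsection{Scope of the paper}

We prove Theorem~\ref{thm:main} in full, and no result of \cite{LT} is
assumed. We do not reprove the auxiliary comparison of the sums
$\sum_i(\lambda_i^2-t)_+^2$ in \cite[Theorem~4.5]{LT}, which covers test
functions other than powers and has further applications in~\cite{LT2}.

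\subsection{Paper organization}

Section~\ref{sec:prelim} introduces spectral measures and draws two
consequences of Jensen's inequality. Section~\ref{sec:shift} deals with tree
shifts and Section~\ref{sec:cycle} with vertices on cycles. The theorem is
deduced in Section~\ref{sec:completion}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:completion} we fix $p>2$ and put $\alpha:=p/2>1$.

\subsection{Spectral notation and bipartite reduction}

Matrices are real, $e_i$ is a standard basis vector, and $M\succeq M'$ means
that $M-M'$ is positive semidefinite. Let $M\succeq0$ have orthonormal
eigenvectors $u_i$ with eigenvalues $\mu_i$. The \emph{spectral measure} of
$M$ at a unit vector $w$ is the probability measure
\[
        \nu_{M,w}:=\sum_i(w^\top u_i)^2\,\delta_{\mu_i},
        \qquad\text{so that}\qquad
        w^\top f(M)w=\int f\,d\nu_{M,w}.
\]
Jensen's inequality for this measure reads
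\begin{equation}\label{eq:jensen}
        w^\top M^\alpha w\ge(w^\top Mw)^\alpha .
\end{equation}

For a vertex $v$ of a graph $G$ and for $\beta>0$, set
\[
        \nu_{G,v}:=\nu_{A(G)^2,e_v},
        \qquad
        m_\beta(G,v):=\int t^\beta\,d\nu_{G,v}(t).
\]
Thus $m_\alpha(G,v)$ is the $p$-energy of the vertex $v$ in the sense of
Arizmendi and Arizmendi~\cite{AA}. For a positive integer $\ell$, the moment
$m_\ell(G,v)$ counts the closed walks of length $2\ell$ starting at $v$. In
particular, $m_1(G,v)$ is the degree $d_G(v)$.

If $G$ is bipartite with biadjacency matrix $B$, then
$A(G)^2=BB^\top\oplus B^\top B$. Hence, for $\beta>0$ and any vertex $v$
indexing a column of $B$,
\begin{equation}\label{eq:bip}
        \En_{2\beta}(G)=2\tr(B^\top B)^\beta,
        \qquad
        \nu_{G,v}=\nu_{B^\top B,e_v}.
\end{equation}

\begin{lemma}\label{lem:bipartite}
A connected graph $G$ that is not bipartite has a connected bipartite
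spanning subgraph $H$ with $\En_p(H)<\En_p(G)$.
\end{lemma}

\begin{proof}
Let $H$ consist of the edges of $G$ between the two color classes of a
spanning tree. Since $A(H)^2$ is block diagonal, it has an orthonormal
eigenbasis $u_1,\ldots,u_n$ in which each vector is supported on one class.
Then $A(H)u_i$ is the restriction of $A(G)u_i$ to the other class, so
$\norm{A(G)u_i}\ge\norm{A(H)u_i}$. This is strict for some $i$, because the
squares of the two sides sum to $2|E(G)|$ and $2|E(H)|$. By
\eqref{eq:jensen},
\[
        \En_p(G)=\sum_iu_i^\top\bigl(A(G)^2\bigr)^\alpha u_i
        \ge\sum_i\norm{A(G)u_i}^p
        >\sum_i\norm{A(H)u_i}^p=\En_p(H).
        \qedhere
\]
\end{proof}

\subsection{The gain from one vertex}

The next estimate is an instance of Peierls' trace inequality.

\begin{lemma}\label{lem:gain}
Every vertex $v$ of a bipartite graph $G$ satisfies
\[
        \En_p(G)-\En_p(G-v)\ge2m_\alpha(G,v).
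\]
\end{lemma}

\begin{proof}
Let $M=B^\top B$, where $v$ indexes a column of $B$. Removing row and column
$v$ from $M$ gives the corresponding matrix $M'$ of $G-v$. Let the vectors
$u_i$ form an orthonormal eigenbasis of $M'$, extended by zero at $v$. By
\eqref{eq:jensen},
\[
        \tr M^\alpha=e_v^\top M^\alpha e_v+\sum_iu_i^\top M^\alpha u_i
        \ge m_\alpha(G,v)+\tr(M')^\alpha .
\]
Now apply \eqref{eq:bip}.
\end{proof}

\section{Tree shifts for all \texorpdfstring{$p>2$}{p>2}}\label{sec:shift}

For probability measures on $[0,\infty)$, we say that $\nu'$
\emph{dominates} $\nu$ if $\nu'((t,\infty))\ge\nu((t,\infty))$ for all
$t\ge0$. This is the usual stochastic order.

\subsection{Spectral measures of a path}

Label the vertices of $P_N$ by $1,\ldots,N$ in order.

\begin{lemma}\label{lem:path-order}
For $1<j<N$, the measure $\nu_{P_N,j}$ dominates $\nu_{P_N,1}$ and differs
from it.
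\end{lemma}

\begin{proof}
The measures differ because their means are $2$ and $1$. Put $L=N+1$ and
$\theta=\pi/L$. For $1\le i\le N$, the matrix $A(P_N)$ has the eigenvalue
$2\cos i\theta$ with unit eigenvector $\sqrt{2/L}\,(\sin ij\theta)_{j=1}^N$.
Given $t\ge0$, there is an integer $0\le r<L/2$ such that
$4\cos^2i\theta>t$ exactly when $i\le r$ or $i\ge L-r$. With $\ell=2r+1$,
the formula for the Dirichlet kernel gives, for every vertex $j$,
\[
        \nu_{P_N,j}((t,\infty))
        =\frac4L\sum_{i=1}^r\sin^2ij\theta
        =\frac1L\left(\ell-\frac{\sin\ell j\theta}{\sin j\theta}\right).
\]
It is therefore enough to prove that
\begin{equation}\label{eq:sine}
        |\sin\ell j\theta|\,\sin\theta\le\sin\ell\theta\,\sin j\theta
        \qquad(1\le\ell\le L,\ 1\le j<L).
\end{equation}
Both sides vanish if $\ell=L$. Neither side changes when $\ell$ is replaced
by $L-\ell$ or $j$ by $L-j$, so we may assume that $1\le\ell,j\le L/2$.

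Let $\sigma(y)=\sin\min\{y,\pi/2\}$ for $y>0$. The function
$x\mapsto\log\sigma(e^x)$ is concave: with $y=e^x$, its derivative is
$y\cot y$ for $y\le\pi/2$, which decreases to $0$, and is $0$ afterwards.
Hence $\sigma(\ell y)/\sigma(y)$ is nonincreasing in $y$, and so
\[
        \sigma(\ell j\theta)\,\sigma(\theta)
        \le\sigma(\ell\theta)\,\sigma(j\theta).
\]
This gives \eqref{eq:sine}, since $|\sin y|\le\sigma(y)$, with equality for
$y\le\pi/2$.
\end{proof}

\subsection{Gluing at a vertex}

The following inequality holds for every positive exponent. For this reason
nothing special happens at $p=4$.

\begin{lemma}\label{lem:diagonal}
Let $e$ be a unit vector and $x>0$. If $X\succeq xee^\top$ and
$e^\top Xe>x$, then $e^\top X^\beta e>x^\beta$ for every $\beta>0$.
\end{lemma}

\begin{proof}
The first hypothesis makes $e$ orthogonal to $\ker X$. Thus $\nu=\nu_{X,e}$
is supported on $(0,\infty)$, and $Xy=e$ for some $y$. The positive number
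$c=e^\top y=\int t^{-1}\,d\nu$ satisfies
\[
        c=y^\top Xy\ge x(e^\top y)^2=xc^2,
\]
so $c\le1/x$. Jensen's inequality for the strictly convex function
$u\mapsto u^{-\beta}$ now gives $\int t^\beta\,d\nu\ge c^{-\beta}\ge x^\beta$.
Equality throughout would force $\nu=\delta_x$, but $\nu$ has mean
$e^\top Xe>x$.
\end{proof}

\begin{theorem}\label{thm:shift}
Let $v$ be a non-isolated vertex of a bipartite graph $H$, and let $G_j$
arise from $H$ and a disjoint path $P_N$ by identifying $v$ with the vertex
$j$. Then
\[
        \En_p(G_j)>\En_p(G_1)\qquad(1<j<N).
\]
\end{theorem}

\begin{proof}
Write the biadjacency matrix of $H$ as $\begin{pmatrix}h&C\end{pmatrix}$,
where $h\ne0$ is the column of $v$. For a matrix $K\succeq0$ of any order
and a unit vector $w$ of that dimension, define
\[
        Z=\begin{pmatrix}hw^\top&C\end{pmatrix},
        \qquad
        X=\begin{pmatrix}K&0\\0&0\end{pmatrix}+Z^\top Z,
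        \qquad
        \Gamma(K,w)=\tr X^\alpha-\tr K^\alpha .
\]

\emph{Step 1: $\Gamma(K,w)$ depends only on $\nu_{K,w}$.}
An orthogonal change of basis applied to $K$ and $w$ does not affect
$\Gamma$. Write $\nu_{K,w}=\sum_ic_i^2\delta_{t_i}$ with distinct $t_i$ and
with $c_i>0$. Extend the normalized nonzero projections of $w$ onto the
eigenspaces of $K$ to an orthonormal eigenbasis. In this basis
$K=\diag(t_i)\oplus K'$ and $w=(c_i)\oplus0$ for some $K'$. The block $K'$
is also a direct summand of $X$, so it cancels in $\Gamma$. We may therefore
write $\Gamma(\nu_{K,w})$ for $\Gamma(K,w)$.

\emph{Step 2: if $\nu'$ dominates $\nu$ and $\nu'\ne\nu$, then
$\Gamma(\nu')>\Gamma(\nu)$.}
Here both measures have finite support. Their quantile functions are step
functions on $(0,1)$, and that of $\nu'$ lies above that of $\nu$. Taking a
common partition into intervals of lengths $w_i^2$, with $w_i>0$, we get
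\[
        \nu=\sum_iw_i^2\delta_{x_i},
        \qquad
        \nu'=\sum_iw_i^2\delta_{x_i'},
        \qquad 0\le x_i\le x_i',
\]
where points may repeat and $x_i<x_i'$ for some $i$. These are the spectral
measures of $\diag(x_i)$ and $\diag(x_i')$ at the same vector $w=(w_i)$. So
it suffices to show that the continuous function $\Gamma(\diag(x_i),w)$ is
strictly increasing in each variable $x_i\ge0$.

For symmetric matrices $Y,E$ and a $C^1$ function $f$, we have
$\frac{d}{dx}\tr f(Y+xE)=\tr\bigl(f'(Y+xE)E\bigr)$. This standard formula is
clear for polynomials and follows in general by $C^1$-approximation. Taking
$f(t)=|t|^\alpha$ gives
\[
        \frac{\partial\Gamma}{\partial x_i}
        =\alpha\bigl(e_i^\top X^{\alpha-1}e_i-x_i^{\alpha-1}\bigr).
\]
Since $K$ is diagonal, $X\succeq x_ie_ie_i^\top$. Also
$e_i^\top Xe_i=x_i+w_i^2\norm{h}^2>x_i$. By Lemma~\ref{lem:diagonal}, the
derivative is positive whenever $x_i>0$.

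\emph{Step 3: conclusion.}
For $1\le j\le N$, let $R$ be a biadjacency matrix of $P_N$ in which $j$
indexes a column. Then $G_j$ has the biadjacency matrix
\[
        B=\begin{pmatrix}R&0\\he_j^\top&C\end{pmatrix},
\]
and $B^\top B$ is the matrix $X$ for $K=R^\top R$ and $w=e_j$. By
\eqref{eq:bip} and Step~1,
\[
        \En_p(G_j)=\En_p(P_N)+2\Gamma(\nu_{P_N,j}).
\]
The theorem follows from Lemma~\ref{lem:path-order} and Step~2.
\end{proof}

A \emph{pendant tree} at a vertex $z$ of $G$ is a component of $G-z$ that is
a tree and is joined to $z$ by exactly one edge.

\begin{corollary}\label{cor:pendant}
Let $G$ be connected and bipartite. If some vertex of degree at least $3$
has two pendant trees, then another connected graph of the same order has
smaller $p$-energy.
\end{corollary}

\begin{proof}
Choose such a vertex $z$ and two pendant trees at $z$ with least total
order. Every vertex of these trees has degree at most $2$ in $G$, since a
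vertex of larger degree would itself have two pendant trees of smaller total
order. Thus the two trees and $z$ form a path with $z$ in its interior.
Let $H$ be $G$ with the two trees removed. As $d_G(z)\ge3$, the vertex $z$
is not isolated in $H$. So $G$ is a graph $G_j$ of Theorem~\ref{thm:shift}
with $1<j<N$, and $G_1$ is the required graph.
\end{proof}

\section{Deletion of a vertex on a cycle}\label{sec:cycle}

Throughout this section we write
\[
        \alpha=k+s,\qquad k=\lfloor\alpha\rfloor\ge1,\qquad 0\le s<1.
\]

\subsection{Moments at a vertex on a cycle}

\begin{lemma}\label{lem:moments}
Let $v$ be a vertex on a cycle of a graph $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $m_\alpha(G,v)\ge2^s\binom{2k}{k}$.
\item If every vertex of the cycle has degree at least $3$ in $G$, then
$m_\alpha(G,v)\ge3^{1+s}4^{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Abbreviate $m_\beta=m_\beta(G,v)$ and $d=m_1=d_G(v)$. Jensen's inequality
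gives $m_\alpha\ge m_k^{\alpha/k}$ and $m_k\ge d^k$. Hence
\begin{equation}\label{eq:interp}
        m_\alpha\ge d^sm_k .
\end{equation}

Each sequence of $k$ forward and $k$ backward steps along the cycle defines
a different closed walk from $v$. So $m_k\ge\binom{2k}{k}$, and (i) follows
from \eqref{eq:interp} with $d\ge2$.

For (ii), counting the walks $vuvu'v$, and the walks $vuzuv$ with $z\ne v$,
gives
\[
        m_2\ge d^2+\sum_{u\sim v}(d_G(u)-1)\ge d^2+4\ge4d=4m_1 .
\]
By the Cauchy--Schwarz inequality, the ratio $m_{\ell+1}/m_\ell$ is
nondecreasing in $\ell$. It is thus at least $4$ for all $\ell\ge1$, whence
$m_k\ge4^{k-1}d$. Now use \eqref{eq:interp} with $d\ge3$.
\end{proof}

\subsection{The path-splicing cost}

For integers $a,b\ge0$ and real $\beta\ge1$, define
\[
        \Delta_\beta(a,b):=
        \En_{2\beta}(P_{a+b+1})-\En_{2\beta}(P_a)-\En_{2\beta}(P_b),
\]
where $P_0$ has no vertices and has energy $0$. The first bound in
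\eqref{eq:integer} below and the integral formula \eqref{eq:shift-integral}
also appear, in other notation, in \cite[Lemmas~6.3 and~5.5]{LT}.

\begin{lemma}\label{lem:cost}
Put $\kappa=1+\frac12s(1-s)$. For all $a,b\ge0$,
\[
        \Delta_\alpha(a,0)\le\kappa\,4^s\binom{2k}{k},
        \qquad
        \Delta_\alpha(a,b)\le\kappa\,4^\alpha .
\]
\end{lemma}

\begin{proof}
Let $\ell$ be a positive integer. Then $\Delta_\ell(a,b)$ counts the closed
walks of length $2\ell$ in $P_{a+b+1}$ that visit the vertex $a+1$, so it is
nondecreasing in $a$ and in $b$. For $N\ge\ell$, expand by the binomial
theorem and sum over the $(N+1)$st roots of unity to get
\[
        \En_{2\ell}(P_N)
        =\sum_{i=0}^N\Bigl(2\cos\frac{i\pi}{N+1}\Bigr)^{2\ell}-4^\ell
        =(N+1)\binom{2\ell}{\ell}-4^\ell .
\]
With $N\ge\max\{a,b,\ell\}$, we obtain
\begin{equation}\label{eq:integer}
        \Delta_\ell(a,0)\le\Delta_\ell(N,0)=\binom{2\ell}{\ell},
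        \qquad
        \Delta_\ell(a,b)\le\Delta_\ell(N,N)=4^\ell .
\end{equation}

Next, take a biadjacency matrix $B$ of $P_{a+b+1}$ in which $a+1$ indexes a
row. Deleting this row gives a biadjacency matrix $B'$ of $P_a\sqcup P_b$,
and $B^\top B\succeq B'^\top B'$. The ordered eigenvalues of these two
matrices therefore satisfy $\mu_i\ge\mu_i'\ge0$. By \eqref{eq:bip},
\begin{equation}\label{eq:shift-integral}
        \frac{\Delta_\beta(a,b)}{\beta}
        =2\sum_i\int_{\mu_i'}^{\mu_i}t^{\beta-1}\,dt .
\end{equation}
H\"older's inequality shows that the right side is log-convex in $\beta$.
Omitting the arguments $(a,b)$, we conclude that
\[
        \Delta_\alpha
        \le\alpha\Bigl(\frac{\Delta_k}{k}\Bigr)^{1-s}
                 \Bigl(\frac{\Delta_{k+1}}{k+1}\Bigr)^{s}
        =\Bigl(1+\frac sk\Bigr)\Bigl(1-\frac1{k+1}\Bigr)^s
          \Delta_k^{1-s}\Delta_{k+1}^s .
\]
By Bernoulli's inequality, the coefficient on the right is at most
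\[
        \Bigl(1+\frac sk\Bigr)\Bigl(1-\frac s{k+1}\Bigr)
        =1+\frac{s(1-s)}{k(k+1)}\le\kappa .
\]
Both claims now follow from \eqref{eq:integer} and
$\binom{2k+2}{k+1}\le4\binom{2k}{k}$.
\end{proof}

\subsection{Comparison of gain and cost}

\begin{proposition}\label{prop:deletion}
Let $v$ be a vertex on a cycle of a bipartite graph $G$, and let $a,b\ge0$.
If $b=0$, or if every vertex of the cycle has degree at least $3$ in $G$,
then
\[
        \En_p(G)-\En_p(G-v)>\Delta_\alpha(a,b).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gain}, the left side is at least $2m_\alpha(G,v)$. We
apply Lemmas~\ref{lem:moments} and~\ref{lem:cost}. In the first case,
$2^{1-s}\ge1+(1-s)\log2>\kappa$, and hence
\[
        2m_\alpha(G,v)\ge2^{1-s}\,4^s\binom{2k}{k}
        >\kappa\,4^s\binom{2k}{k}\ge\Delta_\alpha(a,0).
\]
In the second case, $\kappa\le9/8$, and hence
\[
        2m_\alpha(G,v)\ge\frac32\Bigl(\frac34\Bigr)^s4^\alpha
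        >\frac98\,4^\alpha\ge\Delta_\alpha(a,b).
        \qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p=2$, connectedness gives $\En_2(G)=2|E(G)|\ge2(n-1)=\En_2(P_n)$.

Fix $p>2$. We use induction on $n$, the cases $n\le2$ being trivial. Let
$G$ have least $p$-energy among the finitely many connected graphs of order
$n$. It suffices to show that $G\cong P_n$. By Lemma~\ref{lem:bipartite},
$G$ is bipartite. By Corollary~\ref{cor:pendant},
\begin{equation}\label{eq:no-two}
        \text{no vertex of degree at least $3$ has two pendant trees.}
\end{equation}
If $G$ is a tree, then \eqref{eq:no-two} says that all degrees are at most
$2$, so $G\cong P_n$.

Suppose that $G$ has a cycle. We choose a vertex $v$ on a cycle as follows.

\emph{Case 1: some vertex on a cycle has degree $2$.}
Take it as $v$. Then $G-v$ is connected. Put $a=n-1$ and $b=0$.

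\emph{Case 2: every vertex on a cycle has degree at least $3$.}
Delete vertices of degree $1$ from $G$ repeatedly until none is left. The
remaining graph $G^\circ$ is connected and has minimum degree at least $2$,
and $G$ consists of $G^\circ$ with pendant trees at some of its vertices.
Let $v$ be a leaf of a spanning tree of $G^\circ$. Then $G^\circ-v$ is
connected and contains two neighbors of $v$, so $v$ lies on a cycle. One
component of $G-v$ contains $G^\circ-v$, and the others are pendant trees at
$v$. By \eqref{eq:no-two}, $G-v$ has at most two components. Let $a$ and $b$
be their orders, with $b=0$ if there is only one.

In both cases $a+b+1=n$ and Proposition~\ref{prop:deletion} applies.
Together with the induction hypothesis for the components of $G-v$, it gives
\[
        \En_p(G)>\En_p(G-v)+\Delta_\alpha(a,b)
        \ge\En_p(P_a)+\En_p(P_b)+\Delta_\alpha(a,b)=\En_p(P_n).
\]
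This contradicts the choice of $G$. Hence $P_n$ is the only minimizer.
\end{proof}

\end{document}
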